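\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Noether symmetries of arbitrary order in scalar-tensor cosmologies containing the $\Lambda$CDM dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a flat Friedmann universe with dust, radiation and a non-minimally coupled scalar field. The coupling and the potential are arbitrary analytic functions, subject only to the requirement that the $\Lambda$CDM model be a solution with constant field. We determine all such theories that possess a Noether charge polynomial in the velocities, with no bound on its degree and no ansatz for its coefficients. They form six explicit families. Five have a linear or quadratic charge. The remaining one is a single theory whose lowest charge is quartic. The conformally coupled model with constant potential found by de Souza and Kremer is one point of this list. In particular, no theory whose scalar field has positive squared mass admits a Noether charge of any order.
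\end{abstract}

\section{Introduction}

The $\Lambda$CDM model is the reference description of the cosmic expansion, and scalar-tensor theories are among its simplest extensions. They contain two free functions, the coupling to curvature and the self-interaction potential. A common way of selecting these functions is to require a Noether symmetry, whose charge makes the cosmological equations integrable.

De Souza and Kremer \cite{SK} applied this criterion in the presence of both dust and radiation. Looking for point symmetries with separable generators, they obtained one non-minimal theory, with conformal coupling and constant potential, and showed that its expansion law is that of $\Lambda$CDM. Later works classified point symmetries systematically \cite{PTBC,TDC,LDP}, found quadratic charges for prescribed couplings \cite{PTB,P}, and constructed further integrable models \cite{BGPS,KPTVV,FGP,IV}. Such searches cannot exclude a charge of higher order, and hidden symmetries of higher rank are named as a direction for further study in \cite{CH}. The non-integrability theorems of \cite{MPSS} have no restriction on the order, but they concern minimal or conformal coupling, particular polynomial potentials, and no dust.

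Here the coupling, the potential and the order of the charge are all left free. We assume that the theory contains $\Lambda$CDM as an exact solution and obtain a necessary and sufficient condition for a charge to exist. The proof expands the charge about that solution. It uses Ziglin's observation that the leading term is a monodromy invariant \cite{Z}. It also uses the idea that higher variational equations \cite{MRS} determine the Taylor coefficients of an integrable potential one at a time, which Combot developed for homogeneous potentials of degree $-1$ \cite{C}. The forms of these arguments that we need are derived below.

Section 2 reduces the field equations to the motion of a particle in a plane. Section 3 gives the Noether functions and their charges, and proves that the list is complete. Section 4 discusses the resulting cosmologies and their relation to earlier work, and section 5 contains the conclusions.

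The conventions are those of \cite{SK}, with signature $(+,-,-,-)$ and $8\pi G=\hbar=c=1$.

\section{Field equations}

The action is
\begin{equation}
S=\int d^4x\sqrt{-g}\,\Big\{L(\phi)R+\tfrac12 g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-U(\phi)+\mathcal L_m+\mathcal L_r\Big\}.
\end{equation}
We take a flat Friedmann metric with scale factor $a$, dust of density $\rho_m^0/a^3$ with $\rho_m^0>0$, and radiation of density $\rho_r^0/a^4$.

A constant field solves the Klein--Gordon equation when $U'=RL'$. Since $R$ varies along the $\Lambda$CDM solutions, these belong to the theory precisely when $L$ and $U$ have a common critical point. We place it at the origin and assume that $L$ and $U$ are real analytic there, with
\begin{equation}\label{hyp}
L=\tfrac12\big(1-\xi\phi^2\big)+O(\phi^3),\qquad U=\Lambda+\tfrac12m_\phi^2\phi^2+O(\phi^3),\qquad \Lambda>0 .
\end{equation}

Let a dot denote the derivative with respect to the rescaled conformal time $\tau$, defined by $d\tau=\sqrt{\Lambda/3}\,dt/a$. Up to a constant factor, the point-like Lagrangian of \cite{SK} is
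\begin{equation}
\mathcal L=2L\dot a^2+2aL'\dot a\dot\phi-\tfrac16a^2\dot\phi^2+\big(a^4U+\rho_m^0a+\rho_r^0\big)/\Lambda .
\end{equation}
Introduce the Einstein frame variables
\begin{equation}
r=a\sqrt{2L},\qquad \theta=\int_0^\phi\sqrt{\frac{L+3L'^2}{12L^2}}\,d\phi,\qquad x=r\cosh\theta,\qquad Y=r\sinh\theta ,
\end{equation}
and define $A(\theta)$ and $B(\theta)$ by $a=rA$ and $a^4U=\Lambda r^4B$. These two functions determine the theory through
\begin{equation}\label{back}
L=\frac1{2A^2},\qquad U=\frac{\Lambda B}{A^4},\qquad \frac{d\phi}{d\theta}=\frac{\sqrt{6(A^2-A'^2)}}{A^2}.
\end{equation}
With $\mu=\rho_m^0/\Lambda$, the Lagrangian becomes $\dot x^2-\dot Y^2+W+\rho_r^0/\Lambda$, where
\begin{equation}
W=W_4+\mu W_1,\qquad W_4=r^4B(\theta),\qquad W_1=rA(\theta).
\end{equation}
The field equations and the Friedmann constraint are
\begin{equation}\label{eom}
\ddot x=\tfrac12W_x,\qquad \ddot Y=-\tfrac12W_Y,\qquad E\equiv\dot x^2-\dot Y^2-W=\rho_r^0/\Lambda .
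\end{equation}
Thus $W_n$ is homogeneous of degree $n$, and the amount of radiation plays the role of the energy.

In the proofs it is convenient to put $y=iY$, $v=\dot x$ and $p=\dot y$. Then
\begin{equation}\label{flow}
\frac d{d\tau}=X+\tfrac12\big(W_x\partial_v+W_y\partial_p\big),\qquad X=v\partial_x+p\partial_y ,
\end{equation}
and (\ref{hyp}) gives
\begin{equation}\label{jet}
W_4=x^4+\nu x^2y^2+O(y^3),\qquad W_1=x+\sigma\frac{y^2}x+O(y^3),
\end{equation}
with $\sigma=\frac12-3\xi$ and $\nu=4\sigma-3m_\phi^2/\Lambda$. The $\Lambda$CDM solutions fill the invariant plane $y=p=0$. There the energy reduces to $e\equiv v^2-x^4-\mu x$, so that
\begin{equation}\label{curve}
v^2=Q(x),\qquad Q=x^4+\mu x+e .
\end{equation}
For generic $e$, $x(\tau)$ is an elliptic function with simple zeros and simple poles.

\section{Noether functions}

Fix $\rho_m^0>0$. By a \emph{charge} we mean a function $I$ of the coordinates and velocities such that
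\begin{itemize}
\item $I$ is polynomial in the velocities, with coefficients analytic near some point with $a>0$ and $\phi=0$;
\item $I$ is conserved by (\ref{eom}) for every amount of radiation;
\item $I$ is not a function of $E$.
\end{itemize}
Its \emph{order} is its degree in the velocities. A charge generates the Noether symmetry $\delta q^k=\partial I/\partial p_k$, and order one corresponds to point symmetries. Quantities that depend polynomially on $\rho_r^0$ and are conserved only by virtue of the Friedmann constraint are included, by substituting $\Lambda E$ for $\rho_r^0$.

\medskip
\noindent\textbf{Theorem.} \emph{A theory satisfying (\ref{hyp}) has a charge if and only if it is one of the following. Here $\psi=\phi/\sqrt6$, and $\lambda,b,\beta,\gamma$ are arbitrary real constants.}
\begin{align*}
\mathrm{I}:\quad&L=\tfrac12,\qquad U=\Lambda;\\[2pt]
\mathrm{II}:\quad&L=\tfrac12(1-\psi^2),\qquad U=\Lambda(1+\lambda\psi^4);\\[2pt]
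\mathrm{III}:\quad&L=\tfrac12(1-\psi^2),\qquad U=\Lambda\big[1-6\psi^2+4b\psi^3+(1-b^2)\psi^4\big];\\[2pt]
\mathrm{IV}:\quad&L=\tfrac12(1-\psi^2),\qquad U=\Lambda\big(1-\tfrac34\psi^2+\tfrac18\psi^4\big);\\[2pt]
\mathrm{V}:\quad&A=\cosh^4\tfrac\theta2+\beta\sinh^4\tfrac\theta2,\qquad B=\cosh^{10}\tfrac\theta2+\gamma\sinh^{10}\tfrac\theta2;\\[2pt]
\mathrm{VI}:\quad&A=1-\zeta^2,\qquad B=1-10\zeta^2-20b\zeta^3-5(4b^2-1)\zeta^4-4b(2b^2-1)\zeta^5 .
\end{align*}
\emph{In VI, $\zeta=\sinh\theta+b(\cosh\theta-1)$. In V and VI, the functions $L$ and $U$ follow from (\ref{back}).}
\medskip

We first exhibit the charges. We then show that a charge allows only five values of $(\nu,\sigma)$, and finally that each value leads to the families listed.

\subsection{The constants of motion}

In family I, $r^2\dot\theta$ is conserved. In II--IV one has $A=\cosh\theta$, $x=a$ and $Y=a\psi$, so $W$ is a polynomial. Differentiation with (\ref{eom}) shows that the charges of II and III are
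\begin{align}
I_{\rm II}&=\dot Y^2+\lambda Y^4,\label{I2}\\
I_{\rm III}&=\dot x\dot Y-\tfrac b2\dot Y^2-2x^3Y+3bx^2Y^2+2(1-b^2)xY^3-\tfrac b2(2-b^2)Y^4-\tfrac\mu2Y .
\end{align}

For V and VI, let $g(\theta)$ satisfy $g''=g$. The field equations give $\frac{d}{d\tau}(r^2\dot\theta)=-\frac12W_\theta$ and $\frac{d^2}{d\tau^2}(rg)=\frac12(gW_r-g'W_\theta/r)$. Hence
\begin{equation}
I=r^2\dot\theta\,\frac{d(rg)}{d\tau}+g\Big(\frac{r^5B'}{10}+\frac{\mu r^2A'}4\Big)
\end{equation}
is conserved provided that $f=A$ with $n=1$, and $f=B$ with $n=4$, solve
\begin{equation}\label{BD}
gf''-(2n+1)g'f'+n(n+1)gf=0 .
\end{equation}
For $g=\sinh\theta$ the solutions are $(\cosh\theta\pm1)^{n+1}$, which gives V. For $g=\cosh\theta+b\sinh\theta$, equation (\ref{BD}) becomes
\[
(\zeta^2+2b\zeta+1)f_{\zeta\zeta}-2n(\zeta+b)f_\zeta+n(n+1)f=0,
\]
and the polynomials in VI solve it.

For IV we need an identity that will be used again. Take
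\begin{equation}\label{Wc}
W=x^4+\tfrac34x^2y^2+c_4y^4+\mu x,\qquad \delta=c_4-\tfrac1{16},
\end{equation}
and define
\begin{gather}
K=xp^2-vyp+\tfrac14(x^3+\mu)y^2,\label{K}\\
S_1=p^2-\tfrac14x^2y^2-c_4y^4,\qquad S_2=xyp-\tfrac12vy^2 .
\end{gather}
From (\ref{flow}),
\[
\frac d{d\tau}\big(K+\tfrac18xy^4\big)=4\delta y^2S_2,\qquad \dot S_1=xS_2,\qquad \dot S_2=xS_1+3\big(c_4-\tfrac18\big)xy^4-\tfrac\mu4y^2 .
\]
Therefore
\begin{equation}\label{Jhat}
\hat J=K+\tfrac18xy^4-\frac{8\delta}\mu\big(S_1^2-S_2^2\big)\quad\Longrightarrow\quad \frac{d\hat J}{d\tau}=\frac{48\delta}\mu\big(c_4-\tfrac18\big)xy^4S_2 .
\end{equation}
Theory IV has $c_4=\frac18$, so $\hat J$ is its charge. This proves sufficiency.

\subsection{The quadratic terms of the coupling and potential}

From now on we assume that a charge $I$ exists.

\paragraph{Form of the charge.}
Let $I^{[N]}$ be its part of degree $N$ in the velocities. Conservation reads
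\[
XI^{[N]}=-\tfrac12(W_x\partial_v+W_y\partial_p)I^{[N+2]} .
\]
The kernel of $X$ consists of the Killing tensors of the plane, which are polynomial. The operator $\mathcal E=x\partial_x+y\partial_y$ obeys $X\mathcal E=(\mathcal E+1)X$, and $W$ is a sum of homogeneous functions. By descending induction, each $I^{[N]}$ is annihilated by a polynomial in $\mathcal E$ with integer roots. Hence $I=\sum_{i=0}^l C_i\log^ix$ with $C_l\ne0$, where the Taylor coefficients of each $C_i$ in $(y,p)$ lie in $\mathbb C[x,x^{-1},v]$.

On the plane $y=p=0$, a conserved polynomial in $v$ is a polynomial in $e$. If $l=0$, we subtract a polynomial in $E$ so that $I$ vanishes on the plane. If $l\geq1$, collecting powers of $\log x$ shows that $C_l$ and $lC_l\log x+C_{l-1}$ are conserved. The second has no logarithm on the plane, so $C_l$ vanishes there, and we replace $I$ by $C_l$. Finally, the parts of $I$ that are even and odd in the velocities are separately conserved, and we keep a nonzero one. None of these steps raises the order.

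We now have $I=I_m+I_{m+1}+\cdots$ with $m\geq1$ and $I_m\neq0$, where $I_j$ is a form of degree $j$ in $(y,p)$ over $\mathbb C[x,x^{-1},v]$. The lowest term satisfies $DI_m=0$, where
\begin{equation}
D=v\partial_x+\big(2x^3+\tfrac\mu2\big)\partial_v+p\partial_y+qy\partial_p,\qquad q=\nu x^2+\frac{\sigma\mu}x .
\end{equation}
For generic $e$, it is therefore a nonzero form on the solutions of
\begin{equation}\label{NVE}
\ddot y=qy ,
\end{equation}
and it is invariant under continuation along closed loops of the complex curve (\ref{curve}).

Let $w$ be the coefficient of $p^m$ in $I_m$. It is even or odd in $v$, so it is a product of powers of $x$, of $v$, and of irreducible polynomials in $(x,e)$ other than $x$ and $Q$. For generic $e$, the factors that are not constant on the curve have simple and mutually distinct zeros there. Consequently, if $w$ is proportional to the $k$-th power of a function holomorphic near a zero of each factor, all their exponents are multiples of $k$. That function is then proportional to
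\begin{equation}\label{fact}
P(x,e)\quad\text{or}\quad vP(x,e),\qquad P\ \text{a polynomial}.
\end{equation}

\paragraph{Small oscillations.}
The background equation has a complex equilibrium $x_*$, with $x_*^3=-\mu/4$. Put $x=x_*(1+\chi)$ and $T=i\sqrt6\,x_*\tau$. Then
\[
\chi_{TT}+\chi+\chi^2+\tfrac13\chi^3=0,\qquad y_{TT}+\big[s^2+h\chi+s^2\chi^2+O(\chi^3)\big]y=0,
\]
where
\begin{equation}
s^2=\frac{\nu-4\sigma}6,\qquad h=\frac{\nu+2\sigma}3=2s^2+2\sigma .
\end{equation}
The oscillation of amplitude $\epsilon$ is
\begin{equation}\label{osc}
\chi=\epsilon\cos\omega T+\epsilon^2\big(\tfrac16\cos2\omega T-\tfrac12\big)+O(\epsilon^3),\qquad \omega=1-\tfrac7{24}\epsilon^2+O(\epsilon^3).
\end{equation}
Let $M$ be the monodromy matrix of (\ref{NVE}) over one oscillation, with eigenvalues $\kappa^{\pm1}=\exp(\pm2\pi i\varrho)$.

If $2s\neq0,\pm1,\pm2$, no resonance occurs through order $\epsilon^2$. The mean of the coefficient of $y$ shifts the squared frequency by $\epsilon^2(s^2-h)/2$, and its first harmonic shifts it by $\epsilon^2h^2/[2(1-4s^2)]$. Dividing by $\omega^2$ gives
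\begin{equation}\label{Delta}
\varrho^2=s^2+\tfrac12\Delta\,\epsilon^2+O(\epsilon^3),\qquad \Delta=\frac{h^2}{1-4s^2}-h+\frac{13}6s^2 .
\end{equation}
The coefficient of $\epsilon^2$ in $\operatorname{tr}M$ is thus $-\pi\Delta\sin(2\pi s)/s$. This coefficient is entire in $(s^2,h)$, so it equals $-2\pi^2\Delta$ at $s=0$ and $-\pi^2h^2$ at $s=\frac12$.

Suppose that $\kappa$ is a root of unity for all small $\epsilon$. By continuity $\operatorname{tr}M$ is constant and $s$ is rational. Taking $s\geq0$, we obtain
\begin{equation}\label{alt}
s=1,\qquad\text{or}\qquad s=\tfrac12,\ h=0,\qquad\text{or}\qquad s\ne\tfrac12,\ \Delta=0 .
\end{equation}
In the opposite case, analyticity of $\operatorname{tr}M$ implies that there are uncountably many $e$ for which $\kappa$ is not a root of unity.

\paragraph{The case $\sigma\neq0$.}
At a zero of $x$ the coefficient $q$ has a simple pole. One solution $y_1$ of (\ref{NVE}) is holomorphic with a simple zero, and the others contain a logarithm. The local monodromy is a nontrivial unipotent matrix, so $I_m\propto(y_1p-\dot y_1y)^m$ and $w\propto y_1^m$. By (\ref{fact}), we may take $y_1=xP$ or $y_1=xvP$, with $P$ not divisible by $e$.

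Setting $e=0$ gives a nonzero solution of $Qy_{xx}+\frac12Q_xy_x=qy$. It behaves as $x^n$ at infinity and as $x^{n'/2}$ at the origin, with integers $n\geq1$ and $n'\geq2$. The indicial equations give
\[
\nu=n(n+1),\qquad 4\sigma=n'(n'-1)>0,\qquad 6s^2=(n+n')(n-n'+1).
\]
Since $y_1$ is single-valued on the curve, $\kappa=1$. Thus $s$ is an integer and (\ref{alt}) applies.
\begin{itemize}
\item If $s\geq2$, then $h>2s^2$ gives $\Delta<-s^2-2s^2+\frac{13}6s^2<0$, which is excluded.
\item If $s=1$, then $n=n'=3$, so $(\nu,\sigma)=(12,\frac32)$.
\item If $s=0$, then $\Delta=h^2-h$ and $h>0$. Hence $h=1$ and $(\nu,\sigma)=(2,\frac12)$.
\end{itemize}

\paragraph{The case $\sigma=0$.}
Now $h=2s^2$ and $\Delta=s^2(1+20s^2)/[6(1-4s^2)]$. If $\kappa$ is always a root of unity, (\ref{alt}) gives $s=0$ or $1$, that is, $\nu=0$ or $6$.

Otherwise, take generic values of $e$ for which $\kappa$ is not a root of unity, and let $y_\pm$ be the eigensolutions of $M$. Invariance of $I_m$ forces $m$ to be even and $w\propto(y_+y_-)^{m/2}$. Hence $y_+y_-$ has one of the forms (\ref{fact}).

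The form $vP$ is impossible. Indeed, $M$ is the product of the two involutions induced by time reflection at the turning points of the oscillation. Each would reverse the sign of $y_+y_-$, and so would permute the lines spanned by $y_+$ and $y_-$. An involution that exchanges these lines preserves the product. Both would therefore be diagonal, giving $\kappa=\pm1$.

So $y_+y_-=P=\sum_{j=0}^NP_jx^j$, which we normalize by $P_N=1$. A product of two solutions of (\ref{NVE}) obeys
\[
QP_{xxx}+\tfrac32Q_xP_{xx}+\big(\tfrac12Q_{xx}-4q\big)P_x-2q_xP=0 .
\]
The highest power of $x$ gives $4\nu=N(N+2)$. The remaining powers give
\begin{gather*}
(j+1)\big[N(N+2)-j(j+2)\big]P_j=(j+2)(j+3)\big[\mu\big(j+\tfrac52\big)P_{j+3}+e(j+4)P_{j+4}\big],\\
\mu P_2+2eP_3=0 ,
\end{gather*}
where $0\leq j<N$. All numerical factors in the recurrence are positive. Thus $P_j$ is a polynomial in $\mu$ and $e$ with non-negative coefficients, and it is nonzero exactly when $N-j$ is a sum of threes and fours, that is, $N-j\in\{0,3,4,6,7,8,\dots\}$. The last equation holds for infinitely many $e$ and $\mu>0$, so it requires $P_2=P_3=0$. This leaves $N=0,1,4$, and hence $\nu=0,\frac34,6$.

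In conclusion, only five pairs are possible. They are listed below, with the families that realize them and, in four cases, a solution $y_1$ of (\ref{NVE}):
\begin{equation}\label{five}
\begin{array}{c|ccccc}
(\nu,\sigma)&(2,\frac12)&(0,0)&(6,0)&(\frac34,0)&(12,\frac32)\\[2pt]\hline
\text{family}&\rm I&\rm II&\rm III&\rm IV,\,V&\rm VI\\
y_1&x&1&v&&xv
\end{array}
\end{equation}

\subsection{A condition on the higher Taylor coefficients}

For $(\frac34,0)$ let $K$ be given by (\ref{K}), and for the other pairs let $K=y_1p-\dot y_1y$. In every case $DK=0$. We work in the ring
\[
\mathcal R=\mathbb C(e)[x,x^{-1},v,y,p,K^{-1}],
\]
graded by the degree in $(y,p)$.

The only homogeneous elements of $\mathcal R$ annihilated by $D$ are $C(e)K^k$, with $C$ rational. To see this, it is enough to find a monodromy matrix whose invariant forms are the powers of $K$. For $(\frac34,0)$ the matrix $M$ serves, since $s=1/\sqrt8$ is irrational. In the other cases there is a nontrivial unipotent matrix, since the second solution $y_1\int d\tau/y_1^2$ is multivalued on the curve. This is clear for $y_1=1$. For $y_1=v$ it holds because the period depends on $e$, by (\ref{osc}). For $\sigma\neq0$ it follows from the logarithm at $x=0$.

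In particular $I_m=C(e)K^k$. The binomial series then defines a conserved formal series with terms in $\mathcal R$,
\begin{equation}\label{J}
J=\big[I/C(E)\big]^{1/k}=K+\text{terms of higher degree}.
\end{equation}

Call an element \emph{exact} if it belongs to $D\mathcal R$. We shall use the following principle: \emph{if $\tilde J=K+\cdots$ is any formal series with terms in $\mathcal R$, then the lowest term $\Theta$ of $d\tilde J/d\tau$ is exact.} Indeed, if the lowest term of $\tilde J-J$ has smaller degree than $\Theta$, it is annihilated by $D$. It then equals some $C_1(e)K^j$, and is removed by subtracting the conserved series $C_1(E)J^j$. After finitely many such steps, the difference has no terms below the degree of $\Theta$. Its term $G$ of that degree satisfies $DG=\Theta$.

Now compare the given theory with a listed one, of potential $\tilde W$, having the same $(\nu,\sigma)$. If they differ, homogeneity gives
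\begin{equation}\label{diff}
W-\tilde W=f(x)y^m+O(y^{m+1}),\qquad f=c\,x^{4-m}+\mu d\,x^{1-m},
\end{equation}
where $(c,d)\neq(0,0)$, and $m\geq3$ denotes from now on the order of the first difference. Take for $\tilde J$ the series (\ref{J}) of the listed theory. The principle shows that
\begin{equation}\label{obs}
f\,y^{m-1}\,\partial_pK\quad\text{is exact}.
\end{equation}
We show that, with one exception leading to IV, every difference allowed by (\ref{obs}) is removed by adjusting a parameter of the listed family. The two Taylor series then coincide, and by analyticity so do the theories.

\subsection{Families II and III}

Consider a point where all solutions of (\ref{NVE}) are meromorphic. Along a solution with $K\neq0$, an exact element is the derivative of a meromorphic function, so it has no residue there. By continuity this holds along every solution.

For $\sigma=0$, all solutions are holomorphic at a zero of $x$, which we place at $\tau=0$. If $F$ has a pole of order $k$ there, with $1\leq k\leq j+1$, then $Fy^j$ has a nonzero residue for some solution. To see this, write $y=\alpha_0(1+\cdots)+\alpha_1(\tau+\cdots)$ and note that the coefficient of $\alpha_0^{j-k+1}\alpha_1^{k-1}$ has a simple pole.

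For $(0,0)$ and $(6,0)$, the factor $\partial_pK=y_1$ does not vanish at $x=0$. Hence (\ref{obs}) requires $d=0$, and also $c=0$ if $m\geq5$. The values $m=3,4$ are examined at a pole of $x$, where all solutions are again meromorphic.

For $(0,0)$ and $m=3$, the element $xy^2$ has a residue when $y=1$, so this difference is excluded. A difference with $m=4$ is absorbed by $\lambda$. The theory belongs to II.

For $(6,0)$, a difference with $m=3$ is absorbed by $b$. For $m=4$ we evaluate $vy^3$ on $y=v$. The differential $v^4d\tau=Q^{3/2}dx$ has residue $\pm\frac34\mu e\neq0$ at infinity, so this difference is excluded. The theory belongs to III.

\subsection{Families I and VI}

Here $y_1=x$ or $xv$. Put $u=y/y_1$, so that $Du=K/y_1^2$. Condition (\ref{obs}) reads $DG=fy_1^mu^{m-1}$, where $G=\sum_{j=0}^NG_ju^jK^{m-1-j}$ with $G_j$ rational in $(x,v)$. In components,
\[
\dot G_j+(j+1)\frac{G_{j+1}}{y_1^2}=\delta_{j,m-1}\,fy_1^m .
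\]
At $x=0$ the function $fy_1^m$ is regular, whereas $d\tau/y_1^2$ has a nonzero residue. If $N\geq m$, then $G_N$ is constant along the motion, and the residue of the equation with $j=N-1$ forces it to vanish. Therefore
\begin{equation}\label{two}
\dot G_{m-1}=fy_1^m,\qquad \dot G_{m-2}=-(m-1)\frac{G_{m-1}}{y_1^2}.
\end{equation}
Write $F=cx^4+\mu d\,x$. Then $fy_1^m=F$ for $y_1=x$, and $fy_1^m=Fv^m$ for $y_1=xv$.

Suppose first that $fy_1^m=Fv^{2k}$ with $k\geq0$. The part of $G_{m-1}$ that is odd in $v$ has no finite poles, and vanishes to order at least $2k+1$ at the zeros of $v$. It is therefore $v^{2k+1}P$, where $P$ is a polynomial in $x$ satisfying
\[
QP_x+\big(k+\tfrac12\big)Q_xP=F .
\]
Comparing degrees gives $P=P_0+P_1x$. The coefficient of $x^3$ gives $P_0=0$, and the constant term gives $P_1=0$. Thus $F=0$, a contradiction. This proves that $(2,\frac12)$ gives only theory I, and it excludes even $m$ for $(12,\frac32)$.

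It remains to treat $y_1=xv$ with $m=2k+1$ and $k\geq1$. Up to a constant, $G_{m-1}$ equals
\[
\Gamma(x)=\int_0^xFQ^k\,dx=O(x^2).
\]
The constant vanishes, by the residue at $x=0$ of the second equation in (\ref{two}). The same equation then gives
\begin{equation}\label{period}
\oint\frac{\Gamma(x)\,dx}{x^2Q^{3/2}}=0 .
\end{equation}
We take the contour to be a fixed small circle around $x_*$, and put $e=3x_*^4+\eta$ with $\eta$ small. With $z=x/x_*$,
\[
Q=Q_*+\eta,\qquad Q_*=x_*^4(z^4-4z+3)=x_*^4(z-1)^2(z^2+2z+3).
\]

The coefficient of $\eta^j$ in $\Gamma(x)-\Gamma(x_*)$ vanishes at $x_*$ to order at least $2(k-j)+1$. The coefficient of $\eta^l$ in $Q^{-3/2}$ has a pole of order $2l+3$. Their product is regular for $j+l<k$, so (\ref{period}) implies
\[
\Gamma(x_*)\oint\frac{dx}{x^2Q^{3/2}}=O(\eta^k).
\]
The integral here is nonzero at $\eta=0$, because the coefficient of $(z-1)^2$ in $z^{-2}(z^2+2z+3)^{-3/2}$ is $\frac{67}{12}\,6^{-3/2}$. Hence $\Gamma(x_*)=O(\eta^k)$, which means
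\[
\int_0^1(cz^4-4d\,z)(z^4-4z+3)^j\,dz=0,\qquad j=1,\dots,k .
\]
For $j=1$ this is $\frac2{45}c=\frac43d$, or $c=30d$. For $j=2$ it is $\frac8{273}c=\frac{64}{35}d$, or $c=\frac{312}5d$. The two conditions together exclude $m\geq5$.

For $m=3$ only $c=30d$ is required. In family VI the coefficients of $\theta^3$ in $B$ and $A$ are $-30b$ and $-b$, so this difference is absorbed by $b$. The theory belongs to VI.

\subsection{Families IV and V}

Let $(\nu,\sigma)=(\frac34,0)$. We first note that if $G\in\mathcal R$ has positive degree and $DG$ is polynomial in $(y,p)$, then so is $G$. Indeed, write $G=\tilde G/K^i$ with $\tilde G$ polynomial and $i\geq1$. Then $\tilde G$ is constant along the eigensolutions $y_\pm$ of $M$, on which $K=0$. The monodromy multiplies these constants by nonzero powers of $\kappa$, so they vanish, and $K$ divides $\tilde G$. By induction on the degree, all terms of the series $J$ are polynomial in $(y,p)$.

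We compare the theory with family V. Since $\partial_pK=2xp-vy$, an integration by parts turns (\ref{obs}) into the exactness of
\[
\big[(10-m)c\,x^{4-m}+(4-m)\mu d\,x^{1-m}\big]v\,y^m .
\]
The residue at $x=0$ gives $d=0$ unless $m=4$, and $c=0$ unless $m=3$, $4$ or $10$.

For $m=3$ we would have $DG=xvy^3$ with $G$ a cubic form in $(y,p)$. Eliminating its other coefficients, we find that the coefficient $G_0$ of $p^3$ obeys
\[
\frac{d^4G_0}{d\tau^4}-10q\ddot G_0-10\dot q\dot G_0+(9q^2-3\ddot q)G_0=-6xv .
\]
This equation is regular where $x$ is finite, so $G_0$ has no poles there. At a pole of $x$ its exponents are $-\frac32,\frac12,\frac52,\frac92$, none of them an integer, and the right side has a triple pole. So the meromorphic function $G_0$ has a simple zero there. An elliptic function with a zero and no poles vanishes identically, which is a contradiction. Hence
\[
W_4=x^4+\tfrac34x^2y^2+c_4y^4+O(y^5),\qquad W_1=x+d_4\frac{y^4}{x^3}+O(y^5).
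\]

In family V one has $c_4=\frac1{16}$ and $d_4=(1+\beta)/16$, and $\gamma$ first enters in the coefficient of $y^{10}$ in $W_4$. If $c_4=\frac1{16}$, the remaining differences with $m=4$ and $m=10$ are therefore absorbed by $\beta$ and $\gamma$. The theory then belongs to V.

Assume finally that $\delta=c_4-\frac1{16}\neq0$. We show first that $W$ is a polynomial, and then that $c_4=\frac18$.

\paragraph{$W$ is a polynomial.}
By (\ref{Jhat}), the derivative of $\hat J-\mu d_4y^4/x^2$ has no terms of degree below five. Therefore
\begin{equation}\label{J4}
J=\hat J-\mu d_4\frac{y^4}{x^2}+C_1(e)K^2+\text{terms of degree}\geq5
\end{equation}
for some rational $C_1$.

Expand the coefficients of $J$ in Laurent series in $x$ over $\mathbb C(v)$, and give $x^iy^j$ the \emph{weight} $i+j$. In (\ref{flow}), the operator $X$ lowers the weight by one, the terms from $W_1$ preserve it, and those from $W_4$ raise it by three. If $y$ is replaced by the variable $\alpha=y-xp/v$, then $X=v\partial_x$. So the kernel of $X$ consists of polynomials in $\alpha$ and $p$, and contains no terms of negative weight.

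It follows by induction on the degree that $J$ has no terms of negative weight, since the part of lowest negative weight would lie in the kernel of $X$. Write $J=J^{(0)}+J^{(1)}+\cdots$ according to weight. Then $XJ^{(0)}=0$, so $J^{(0)}$ depends only on $(v,p)$. By (\ref{J4}),
\begin{equation}\label{J0}
J^{(0)}=-\frac{8\delta}\mu\,p^4+O(p^5).
\end{equation}

Let $\operatorname{Res}$ denote the coefficient of $x^{-1}$ at fixed $\alpha,v,p$. It annihilates the image of $X$. For $W_n=\sum_jw_{n,j}x^{n-j}y^j$ we have
\[
\operatorname{Res}W_n=\alpha^{n+1}\sum_{j>n}\binom j{n+1}w_{n,j}\Big(\frac pv\Big)^{j-n-1},
\]
which vanishes only if $W_n$ is a polynomial. Using $\operatorname{Res}XW_n=0$, we also have
\begin{equation}\label{res}
\operatorname{Res}\big(\partial_xW_n\,\partial_v+\partial_yW_n\,\partial_p\big)J^{(0)}=\Big(\partial_pJ^{(0)}-\frac pv\,\partial_vJ^{(0)}\Big)\,\partial_\alpha\operatorname{Res}W_n .
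\end{equation}
The first factor on the right is nonzero by (\ref{J0}).

The part of weight zero of $dJ/d\tau=0$ shows that (\ref{res}) vanishes for $n=1$. Hence $W_1=x$. The parts of weights $i=0,1,2$ now read $XJ^{(i+1)}=-\frac\mu2\partial_vJ^{(i)}$, so $J^{(1)}$, $J^{(2)}$ and $J^{(3)}$ contain no negative powers of $x$. The part of weight three is
\[
XJ^{(4)}+\tfrac\mu2\partial_vJ^{(3)}+\tfrac12\big(\partial_xW_4\,\partial_v+\partial_yW_4\,\partial_p\big)J^{(0)}=0 .
\]
Its residue shows that (\ref{res}) vanishes for $n=4$. Thus $W$ is the polynomial (\ref{Wc}).

\paragraph{The value of $c_4$.}
Suppose that $c_4\neq\frac18$. The principle of section 3.3, applied to (\ref{Jhat}), shows that
\[
xy^4S_2=D\big(\tfrac16x^2y^6\big)-\tfrac56xvy^6
\]
is exact. Near a pole, $x=\tau^{-1}(1-\frac\mu8\tau^3+\cdots)$ and $xv=-\tau^{-3}(1+\frac\mu8\tau^3+\cdots)$. Equation (\ref{NVE}) has the solutions
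\[
y_a=\tau^{-1/2}\Big(1-\frac\mu{16}\tau^3+\cdots\Big),\qquad y_b=\tau^{3/2}\Big(1-\frac\mu{80}\tau^3+\cdots\Big).
\]
Forms of even degree are meromorphic along every combination of these, so the exact element $xvy^6$ can have no residue. But $xv\,y_a^5y_b$ has residue $\mu/5\neq0$. Hence $c_4=\frac18$, and the theory is IV. This completes the proof of the theorem.

\section{Analysis of the system}

The five pairs (\ref{five}) fix the coupling constant and the mass in (\ref{hyp}). They also fix the late-time behaviour of a small homogeneous departure from $\Lambda$CDM. Writing $\nu=n(n+1)$ with $n\geq0$, the dominant solution of (\ref{NVE}) grows as $a^n$, so that $\phi\propto a^{n-1}$ in the linear approximation:
\[
\begin{array}{c|ccccc}
\text{family}&\rm I&\rm II&\rm III&\rm IV,\,V&\rm VI\\\hline
\xi&0&1/6&1/6&1/6&-1/3\\
m_\phi^2/\Lambda&0&0&-2&-1/4&-2\\
\phi\ \text{at large}\ a&\text{constant}&a^{-1}&a&a^{-1/2}&a^2
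\end{array}
\]
A theory with $m_\phi^2>0$, or with $\xi\notin\{0,\frac16,-\frac13\}$, has no charge of any order, whatever its higher Taylor coefficients. Among the theories with a charge, small departures decay only in II, IV and V.

In family II, equations (\ref{eom}) and (\ref{I2}) give, for the Hubble parameter $H$,
\begin{equation}\label{LCDM}
3H^2=\Lambda+\frac{\rho_m^0}{a^3}+\frac{\rho_r^0+\Lambda I_{\rm II}}{a^4}.
\end{equation}
For $\lambda=0$ this is the expansion law of \cite{SK}, whose linear charge is proportional to $\dot Y$. The theorem supplies a converse. Suppose that all solutions of a theory obey a law of the form (\ref{LCDM}), with a coefficient of $a^{-4}$ that may depend on the solution. Then $\dot a^2-a^4-\mu a$ is a charge and $\ddot a=2a^3+\mu/2$. Inserting $a=W_1$ from (\ref{jet}), the term in $p^2$ gives $\sigma=0$, and the term in $y^2$ then gives $\nu=0$. So the theory belongs to II.

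Theory IV reads, in terms of the canonical field,
\begin{equation}
L=\frac12-\frac{\phi^2}{12},\qquad U=\Lambda\Big(1-\frac{\phi^2}8+\frac{\phi^4}{288}\Big).
\end{equation}
It has no charge of order below four. For such a charge, the lowest term $C(e)K^k$ would have $k=1$ and $C$ constant. The charge would then be proportional to $J$, which contains $p^4$ by (\ref{J0}). A search restricted to linear, quadratic or cubic charges therefore misses this theory, and a search beyond order four finds no further theory.

We close with the relation to earlier results. Family I is General Relativity with a free field. The integrability of II is known \cite{MPSS,BGPS,KPTVV}. As mechanical systems, the other families are also of known types. Family III separates in linear coordinates, and V and VI are of the parabolic type reviewed in \cite{H}, the coordinates being complex or degenerate for some parameter values. Theory IV is the quartic 1:6:8 H\'enon--Heiles system \cite{RDG} with a linear term, whose integral is given in \cite{CMV}; here the linear term is supplied by the dust. The new result is that these systems exhaust the possibilities. The classifications \cite{SK,PTBC,TDC,LDP,PTB,P} fix the order at one or two. The closest result without such a bound is \cite{MPSS}, which settles the dust-free problem for conformal coupling and even quartic potentials. That work allows meromorphic integrals within a finite-parameter class of theories, whereas we allow polynomial integrals and two arbitrary functions.

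\section{Conclusions}

We have classified the Noether charges of all orders for analytic scalar-tensor theories that contain the flat $\Lambda$CDM model with dust and radiation. A charge exists exactly for the families I--VI, which depend on at most two parameters besides $\Lambda$. It can always be chosen of order at most four, and order four is needed for exactly one theory. The conformal coupling found in \cite{SK} is not the only non-minimal one compatible with a symmetry, as families V and VI show. Only family II, however, reproduces the $\Lambda$CDM expansion law on all of its solutions.

The theorem concerns time-independent charges that are polynomial in the velocities and exist for every amount of radiation. It does not cover spatial curvature, charges that exist only for a tuned radiation density, or theories without a $\Lambda$CDM solution of constant field.

\end{document}
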